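\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}
\usepackage[lmargin=2.5cm,rmargin=2.5cm,tmargin=3.5cm,bmargin=2.5cm]{geometry}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\Div}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\newcommand{\R}{\mathbb R}
\newcommand{\Ab}{\mathbf A}
\newcommand{\Fb}{\mathbf F}
\newcommand{\ab}{\mathbf a}
\newcommand{\bb}{\mathbf b}
\newcommand{\jb}{\mathbf j}
\newcommand{\D}{\mathsf D}
\newcommand{\ep}{\varepsilon}
\newcommand{\er}{\mathfrak e}
\newcommand{\EA}{E_{\rm Ab}}
\newcommand{\one}{\mathbf 1}
\numberwithin{equation}{section}

\title[3D superconductivity near the second critical field]{The density of 3D superconductivity near the second critical field: the optimal range}
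\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider minimizers $(\psi,\Ab)$ of the Ginzburg-Landau functional in a smooth bounded domain of $\R^3$, with a large Ginzburg-Landau parameter $\kappa$ and a constant applied field $H=(1-\ep)\kappa$, $\ep\to0_+$. Kachmar and Nasrallah proved that the mean value of $|\psi|^2$ is asymptotic to $-2\EA\,\ep$ when $\ep\gg\kappa^{-9/26}$, where $\EA$ is the Abrikosov constant. We prove that this formula holds in all subsets of the sample if and only if $\ep\gg\kappa^{-1}$, and in all interior subsets if and only if $\ep\gg\kappa^{-2}$. The proof rests on the pointwise bound $|\psi|^2\le C\big(\ep+(\kappa\dist(\cdot,\partial\Omega))^{-2}\big)$, valid for all critical points. Both terms of this bound are attained, in every domain.
\end{abstract}

\maketitle

\section{Introduction}

This paper is about the density of Cooper pairs in a three dimensional type~II superconductor, for an applied field slightly below the second critical field. The leading term of this density was computed by Kachmar and Nasrallah \cite{KN}, under a restriction on the distance to the critical field. We determine the exact range in which their formula is true.

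In the Ginzburg-Landau theory the material is characterized by a parameter $\kappa>0$. When $\kappa$ is large, three values of the intensity $H$ of the applied field separate four phases:
\begin{itemize}
\item below $H_{C_1}$, the field is expelled from the sample;
\item between $H_{C_1}$ and $H_{C_2}\sim\kappa$, it crosses the sample along vortex lines;
\item between $H_{C_2}$ and $H_{C_3}$, superconductivity survives only near the surface;
\item above $H_{C_3}$, the sample is normal.
\end{itemize}
The monographs \cite{FH-b,SS-b} give a mathematical account of these transitions.

Let $\Omega\subset\R^3$ be a bounded open set with smooth boundary, $\beta=(0,0,1)$ and $\Fb(x)=\frac12(-x_2,x_1,0)$. The Ginzburg-Landau energy is
\begin{equation}\label{eq:GL}
\mathcal E(\psi,\Ab)=\int_\Omega\Big(|(\nabla-i\kappa H\Ab)\psi|^2-\kappa^2|\psi|^2+\frac{\kappa^2}2|\psi|^4\Big)dx+\kappa^2H^2\int_{\R^3}|\curl\Ab-\beta|^2dx\,.
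\end{equation}
It is defined for $\psi\in H^1(\Omega;\mathbb C)$ and for divergence free $\Ab$ such that $\Ab-\Fb$ belongs to the homogeneous Sobolev space $\dot H^1(\R^3;\R^3)$. The density of Cooper pairs is $|\psi|^2$. By a \emph{solution} we mean a critical point of $\mathcal E$, that is, a weak solution in this space of
\begin{equation}\label{eq:EL}
\left\{\begin{array}{ll}
-(\nabla-i\kappa H\Ab)^2\psi=\kappa^2(1-|\psi|^2)\psi&\text{in }\Omega\,,\\
\curl^2\Ab=(\kappa H)^{-1}\,{\rm Im}\big(\overline\psi(\nabla-i\kappa H\Ab)\psi\big)\one_\Omega&\text{in }\R^3\,,\\
\nu\cdot(\nabla-i\kappa H\Ab)\psi=0&\text{on }\partial\Omega\,,
\end{array}\right.
\end{equation}
where $\nu$ is the unit normal. We set
\[
\ep=1-\frac H\kappa\,,\qquad \ep_+=\max(\ep,0)\,,\qquad d_\Omega(x)=\dist(x,\partial\Omega)\,.
\]

The formula under study is
\begin{equation}\label{eq:formula}
\frac1{|D|}\int_D|\psi|^2\,dx=-2\EA\,\ep+o(\ep)\qquad(\kappa\to\infty)\,,
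\end{equation}
where $(\psi,\Ab)$ is a minimizer, $D\subset\Omega$, and $\EA\in[-\frac12,0)$ is the Abrikosov constant (see Theorem~\ref{thm:Ab}). The following results are known.
\begin{itemize}
\item In two dimensions, Kachmar \cite{Ka} proved the analogue of \eqref{eq:formula} for $\kappa^{-1/2}\ll\ep\ll1$.
\item In three dimensions, the corresponding formula for $|\psi|^4$ holds for $\kappa^{-1/2}\ll\ep\ll1$. This is due to Fournais, Kachmar and Persson \cite{FK-cpde,FKP}, after earlier bounds by Almog \cite{Alm}.
\item In three dimensions, \eqref{eq:formula} is proved in \cite{KN} for $\kappa^{-9/26}\ll\ep\ll1$ and open sets $D$ with $|\partial D|=0$. To our knowledge this is the largest range obtained so far.
\item For a fixed ratio $H/\kappa\in(0,1)$ outside a countable set, Helffer and Kachmar \cite{HK} found the limit of the density in both dimensions. Their theorem does not cover $\ep\to0$.
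\end{itemize}

One obstacle identified in \cite{KN} is that no three dimensional counterpart was known for the bound $|\psi|\le C|\ep|^{1/2}$ away from the boundary. In the plane, bounds of this type are due to Fournais and Helffer \cite{FH} and to Fournais and Kachmar \cite{FK-am}. Our first theorem removes this obstacle.

\begin{thm}\label{thm:point}{\bf[Pointwise bound]}
There exist $C,\kappa_0>0$ such that, if $\kappa\ge\kappa_0$, $|\ep|\le\frac14$ and $(\psi,\Ab)$ is a solution of \eqref{eq:EL}, then
\[
|\psi|^2+\kappa^{-2}|(\nabla-i\kappa H\Ab)\psi|^2\le C\Big(\ep_++\frac1{(1+\kappa\,d_\Omega)^2}\Big)\qquad\text{in }\Omega\,.
\]
\end{thm}

Our main result gives necessary and sufficient conditions for \eqref{eq:formula}.

\begin{thm}\label{thm:main}{\bf[Distribution of the density]}
Let $H<\kappa$ be a function of $\kappa$ such that $\ep\to0$ as $\kappa\to\infty$, and let $(\psi,\Ab)_{\kappa,H}$ be minimizers of \eqref{eq:GL}. Below, $D$ denotes a measurable set of positive measure, independent of $\kappa$.
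\begin{enumerate}
\item Formula \eqref{eq:formula} holds for every $D\subset\Omega$ if and only if $\kappa\ep\to\infty$. Otherwise it fails for $D=\Omega$.
\item Formula \eqref{eq:formula} holds for every $D$ with $\overline D\subset\Omega$ if and only if $\kappa^2\ep\to\infty$.
\end{enumerate}
Furthermore, there exist $C,\kappa_0>0$ such that every minimizer with $\kappa\ge\kappa_0$ and $|\ep|\le\frac14$ satisfies
\begin{equation}\label{eq:total}
\Big|\int_\Omega|\psi|^2dx+2\EA|\Omega|\,\ep_+\Big|\le C\Big(\ep_+^2+\frac1\kappa\Big)\,.
\end{equation}
\end{thm}

Both thresholds lie below $\kappa^{-1/2}$, the threshold of the two dimensional result in \cite{Ka}. The sufficiency of the two conditions comes from a local estimate with an explicit remainder.

\begin{thm}\label{thm:box}{\bf[Small boxes]}
There exist $C,\kappa_0>0$ with the following property. Suppose that
\begin{itemize}
\item $\kappa\ge\kappa_0$ and $0<\ep\le\frac14$\,;
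\item $Q=x_0+(-\ell/2,\ell/2)^2\times(-L/2,L/2)\subset\Omega$ and $r:=\dist(Q,\partial\Omega)\ge(\kappa\sqrt\ep)^{-1}$\,;
\item $p\in\{2,4\}$ and $\displaystyle\er=\ep+\frac1{\kappa\ell}+\frac1{\kappa\sqrt\ep}\Big(\frac1L+\frac1r\Big)$\,.
\end{itemize}
Then every solution of \eqref{eq:EL} satisfies
\begin{equation}\label{eq:box-up}
\frac{\ep^{-p/2}}{|Q|}\int_Q|\psi|^p\,dx\le-2\EA+C\er\,,
\end{equation}
and every minimizer of \eqref{eq:GL} satisfies
\begin{equation}\label{eq:box}
\Big|\frac{\ep^{-p/2}}{|Q|}\int_Q|\psi|^p\,dx+2\EA\Big|+\frac1{\kappa^2\ep^2|Q|}\int_Q|(\partial_3-i\kappa HA_3)\psi|^2dx\le C\er\,.
\end{equation}
\end{thm}

The base of the box only has to be large compared with the distance $\kappa^{-1}$ between vortices. For $p=4$ and $\ell=L=\kappa^{-1/2}$, \eqref{eq:box-up} contains the $L^4$-bound of \cite[Thm.~1.2]{KN}.

The necessity of the two conditions comes from the next theorem. It says that the surface layer has an algebraic tail which extends into the sample.

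\begin{thm}\label{thm:tail}{\bf[Tail of the surface layer]}
There exist positive constants $c_0,C_0,\kappa_0,\ep_0$, a disc $\mathcal O\subset\R^2$ and a smooth function $h:\overline{\mathcal O}\to\R$ such that:
\begin{itemize}
\item for $x_\perp\in\mathcal O$ and $0<s\le c_0$, the point $(x_\perp,h(x_\perp)-s)$ lies in $\Omega$, at a distance from $\partial\Omega$ between $s/2$ and $s$\,;
\item if $\kappa\ge\kappa_0$ and $|\ep|\le\ep_0$, every minimizer of \eqref{eq:GL} satisfies
\begin{equation}\label{eq:tail}
\frac1{|\mathcal O|}\int_{\mathcal O}|\psi(x_\perp,h(x_\perp)-s)|^2dx_\perp\ge\frac{c_0}{(\kappa s)^2}\qquad\text{for}\quad\frac{C_0}\kappa\le s\le\frac{c_0}{1+\kappa\sqrt{|\ep|}}\,.
\end{equation}
\end{itemize}
\end{thm}

Theorems~\ref{thm:point} and \ref{thm:tail} settle where the bound $|\psi|\le C\sqrt\ep$ is valid as $\ep\to0_+$. It holds in $\{d_\Omega\ge r\}$ when $r=(\kappa\sqrt\ep)^{-1}$. It fails there for minimizers when $r\ll\min\big(1,(\kappa\sqrt\ep)^{-1}\big)$, as one sees by taking $s=\max(2r,C_0/\kappa)$ in \eqref{eq:tail}. So the condition $d_\Omega\gg\kappa^{-1}$ considered in \cite{KN} is not sufficient. We do not identify the limit of $\kappa\int_\Omega|\psi|^2$ when $\ep\approx\kappa^{-1}$, nor the interior limit of $\kappa^2|\psi|^2$ when $\ep\approx\kappa^{-2}$.

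The following formal picture guides the proofs. In units of the magnetic length, the order parameter is close to the lowest Landau level in each horizontal plane. It obeys $-\partial_3^2u-\ep u+\Pi(|u|^2u)\simeq0$, where $\Pi$ is the projection on that level. The natural vertical length is $\ep^{-1/2}$, and for $\ep=0$ one expects the decay $1/|y_3|$ of the Keller-Osserman estimate \cite{Ke,Os}. As in \cite{FH,FK-am}, we exploit the gap above the lowest Landau level. Here it enters through a coercive, gauge invariant equation for $(\D_1+i\D_2)u$, where $\D_1,\D_2$ are the horizontal covariant derivatives. This lets us localize in horizontal directions without the usual loss of kinetic energy.

The paper is organized as follows:
\begin{itemize}
\item Section~\ref{sec:lim} recalls the Abrikosov energy and estimates it in a finite square.
\item Section~\ref{sec:point} proves Theorem~\ref{thm:point}, with bounds on the derivatives and on the induced field.
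\item Section~\ref{sec:en} estimates the energy in boxes and proves Theorem~\ref{thm:box}.
\item Section~\ref{sec:tail} proves Theorem~\ref{thm:tail} by means of a convexity inequality.
\item Section~\ref{sec:l2} completes the proof of Theorem~\ref{thm:main}.
\end{itemize}

\subsection*{Remark on the notation}
The letters $c,C$ denote positive constants that depend at most on $\Omega$ and may change from line to line. Any further dependence is shown by a subscript. We write $a\ll b$ if $a/b\to0$, and $a\approx b$ if $a/b$ and $b/a$ are bounded. Points of $\R^3$ are written $y=(y_\perp,y_3)$, and $K_R=(-R/2,R/2)^2$. We identify $\R^2$ with $\mathbb C$, so a complex valued function may be read as a horizontal vector field.

\section{Limiting energies}\label{sec:lim}

\subsection{The lowest Landau level}
On $\R^2$, let
\[
\D_+^0=\partial_1+i\partial_2+\tfrac12(y_1+iy_2)\,,\qquad\mathcal L=\{f\in L^\infty(\R^2)~:~\D_+^0f=0\}\,.
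\]
The space $\mathcal L$ consists of the bounded lowest Landau level states for the potential $\frac12(-y_2,y_1)$. Define
\[
\Pi f(y)=\frac1{2\pi}\int_{\R^2}e^{-\frac14|y-z|^2+\frac i2{\rm Im}(y\bar z)}f(z)\,dz\,,\qquad
\mathcal T_af(y)=e^{\frac i2{\rm Im}(y\bar a)}f(y-a)\,.
\]
The operator $\Pi$ has a Hermitian kernel and maps $L^\infty$ into $\mathcal L$. The magnetic translations $\mathcal T_a$ commute with $\Pi$ and $\D_+^0$.

If $f$ and $\D_+^0f$ are bounded, the Cauchy-Pompeiu formula for $e^{-|z|^2/4}f$ gives
\[
f(0)-\Pi f(0)=-\frac1{2\pi}\int_{\R^2}\frac{e^{-|z|^2/4}}{z}\,\D_+^0f(z)\,dz
\]
(compare \cite[Lemma~3.4]{Ch}). By translation,
\begin{equation}\label{eq:CP}
|f-\Pi f|\le k*|\D_+^0f|\,,\qquad k(z)=\frac{e^{-|z|^2/4}}{2\pi|z|}\,.
\end{equation}
In particular $\Pi f=f$ for $f\in\mathcal L$.

\begin{lem}\label{lem:cut}
Let $R\ge1$ and $\sigma=\dist(\cdot,\partial K_R)$. Suppose that $f$ is smooth in $K_{R+2}$, with $|f|\le\Lambda$ and $|\D_+^0f|\le\gamma$ there. Then $f_0=\Pi(\one_{K_R}f)$ satisfies
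\[
|f_0|\le C\Lambda e^{-\dist(\cdot,K_R)}\ \text{ in }\R^2\,,\qquad|f-f_0|\le C(\Lambda e^{-\sigma}+\gamma)\ \text{ in }K_R\,.
\]
\end{lem}
\begin{proof}
The first bound follows from the Gaussian decay of the kernel. Take a cut-off $\theta\in C_c^\infty(K_{R+2})$ equal to $1$ on $K_R$, with $|\nabla\theta|\le C$. Then $|\D^0_+(\theta f)|\le\gamma+C\Lambda\one_{\R^2\setminus K_R}$, and $|\Pi(\theta f)-f_0|\le C\Lambda e^{-\sigma}$ in $K_R$. Now apply \eqref{eq:CP} to $\theta f$.
\end{proof}

\subsection{The Abrikosov energy}
Let $W(f)=\frac12|f|^4-|f|^2$. If $R^2\in2\pi\mathbb N$, the translations $\mathcal T_{(R,0)}$ and $\mathcal T_{(0,R)}$ commute. The elements of $\mathcal L$ fixed by both form a finite dimensional space $L_R$. On bounded functions fixed by both translations, $\Pi$ acts as the $L^2(K_R)$-orthogonal projection on $L_R$. Put
\[
c(R)=\min_{f\in L_R}\int_{K_R}W(f)\,dy\,.
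\]

\begin{thm}[\cite{AS,FK-cpde}]\label{thm:Ab}
As $R\to\infty$ with $R^2\in2\pi\mathbb N$, the ratio $c(R)/R^2$ converges to a constant $\EA\in[-\frac12,0)$.
\end{thm}

Since $L_R\subset L_{nR}$ for $n\in\mathbb N$, it follows that $c(R)\ge\EA R^2$. The recent preprints \cite{DS,Ch}, which rely on a Gaussian minorant from \cite{OAI}, obtain the triangular lattice value $(-2\EA)^{-1}=1.1595\ldots$ We do not use this.

\begin{proposition}\label{prop:Ab}
Let $R\ge1$.
\begin{enumerate}
\item If $f$ is as in Lemma~\ref{lem:cut}, with $\gamma\le\Lambda$, then $\int_{K_R}W(f)\ge\EA R^2-C_\Lambda(R+\gamma R^2)$.
\item There is $f_R\in\mathcal L$ such that $|f_R|\le Ce^{-\dist(\cdot,K_R)}$ and $\int_{K_R}W(f_R)\le\EA R^2+CR$.
\end{enumerate}
\end{proposition}
\begin{proof}
(1) Choose $R'\in[R,R+3]$ with $R'^2\in2\pi\mathbb N$, and let
\[
g=\sum_{n\in\mathbb Z^2}\mathcal T_{(R',0)}^{n_1}\mathcal T_{(0,R')}^{n_2}f_0\in L_{R'}\,.
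\]
By Lemma~\ref{lem:cut}, $|g|\le C\Lambda$ everywhere and $|g-f|\le C(\Lambda e^{-\sigma}+\gamma)$ in $K_R$. Hence
\[
\EA R'^2\le c(R')\le\int_{K_{R'}}W(g)\le\int_{K_R}W(f)+C_\Lambda(R+\gamma R^2)\,.
\]

(2) Let $f$ be a minimizer for $c(R')$, so that $f=\Pi(|f|^2f)$. We first show that $|f|\le C$ uniformly in $R'$; bounds of this kind go back to \cite{FH}. Let $w=e^{-\delta|y-y_0|}$ with $0<\delta\le1$. Then $\int w|f|^2=\int\overline{\Pi(wf)}\,|f|^2f$. Since $f=\Pi f$ and $|w(z)-w(y)|\le\delta|y-z|e^{|y-z|}w(y)$, we have
\[
|\Pi(wf)-wf|\le C\delta\,w^{3/4}\,\big(e^{-|\cdot|^2/8}*(w^{1/4}|f|)\big)\,.
\]
The inequalities of H\"older and Young give $\int w|f|^4\le\int w|f|^2+C\delta\int w|f|^4$. Fixing $\delta$ small, we get $\int w|f|^4\le C$. Therefore $|f(y_0)|=|\Pi f(y_0)|\le C$.

The mean value of $\int_{K_R}W(\mathcal T_af)$ over $a\in K_{R'}$ is $R^2c(R')/R'^2$. So for $R'$ large and some $a$, this integral is at most $\EA R^2+1$. Take $f_R=\Pi(\one_{K_R}\mathcal T_af)$ and apply Lemma~\ref{lem:cut} with $\gamma=0$.
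\end{proof}

\section{Proof of Theorem~\ref{thm:point}}\label{sec:point}

From now on $\kappa$ is large, $|\ep|\le\frac14$, and $(\psi,\Ab)$ is a solution of \eqref{eq:EL}.

\subsection{Rescaling and a priori estimates}
Let $\lambda=\sqrt{\kappa H}\approx\kappa$ and $\mu=\kappa/H\in[\frac45,\frac43]$. Note that $\mu-1=\mu\ep$. We define
\begin{gather*}
U=\lambda\Omega\,,\quad d(y)=\dist(y,\partial U)\,,\quad u(y)=\psi(y/\lambda)\,,\quad\ab(y)=\lambda\Ab(y/\lambda)\,,\quad\D=\nabla-i\ab\,,\\
\bb=\curl\ab-\beta\,,\quad\rho=|u|^2\,,\quad\jb={\rm Im}(\bar u\,\D u)\,,\quad\D_\pm=\D_1\pm i\D_2\,,\quad v=\D_+u\,.
\end{gather*}
Then \eqref{eq:EL} becomes
\begin{equation}\label{eq:u}
-\D^2u=\mu(1-\rho)u\ \text{ in }U\,,\qquad\nu\cdot\D u=0\ \text{ on }\partial U\,,\qquad\curl\bb=\lambda^{-2}\jb\,\one_U\ \text{ in }\R^3\,.
\end{equation}
By elliptic regularity, $u$ and $\ab$ are smooth in $U$. The maximum principle gives $|u|\le1$ (see \cite{FH-b}). The field $\bb$ is divergence free and square integrable, so the Biot-Savart law yields
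\begin{equation}\label{eq:BS}
|\bb(y)|\le C\lambda^{-2}\int_U\frac{|\jb(z)|}{|y-z|^2}\,dz\,.
\end{equation}

\begin{lem}\label{lem:ell}
We have $|\bb|\le C/\lambda$ in $\R^3$, $u\in C^1(\overline U)$, and
\begin{equation}\label{eq:ell}
|u(y)|+|\D u(y)|\le C\|u\|_{L^2(U\cap B(y,1))}\qquad(y\in\overline U)\,.
\end{equation}
If $f$ is smooth in $B(y,1)\subset U$, then $|\D f(y)|\le C\sup_{B(y,1)}(|f|+|\D^2f|)$.
\end{lem}
\begin{proof}
Testing the equation for $u$ with a cut-off gives
\[
\|\D u\|_{L^2(U\cap B(y,1/2))}\le C\|u\|_{L^2(U\cap B(y,1))}\le C\,.
\]
So $\jb\one_U$ is bounded in $L^2$ of every unit ball. Since ${\rm diam}\,U\le C\lambda$, \eqref{eq:BS} and the Hardy-Littlewood-Sobolev inequality give $\|\bb\|_{L^6(B(y,1))}\le C/\lambda$.

In the Coulomb gauge of $B(y,1)$, where $\ab$ is divergence free and tangent to the sphere, $\ab$ is therefore bounded in $W^{1,6}\subset L^\infty$. In this gauge $u$ solves a linear equation with principal part $\Delta$ and bounded coefficients, with the boundary condition $\partial_\nu u=i(\nu\cdot\ab)u$. The local $W^{2,p}$ estimates, first with $p=2$ and then with $p=6$, give \eqref{eq:ell}. The interior estimates give the statement on $f$ in the same way. Finally $|\jb|\le C$ by \eqref{eq:ell}, and \eqref{eq:BS} gives $|\bb|\le C/\lambda$.
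\end{proof}

\subsection{Two identities and a coercive equation}
We have $[\D_k,\D_l]=-if_{kl}$ with $f_{kl}=\partial_ka_l-\partial_la_k$. Thus
\begin{equation}\label{eq:comm}
\D_-\D_+=\D_1^2+\D_2^2+1+b_3\,,\qquad[\D_+,\D_3]=b_1+ib_2\,,
\end{equation}
and the equation for $u$ reads
\begin{equation}\label{eq:u2}
\D_-v+\D_3^2u=(\mu\rho-\mu\ep+b_3)u\,.
\end{equation}
For any functions $f,g$ we have ${\rm Re}(\bar f\,\D_-g)=\Div_\perp(\bar fg)-{\rm Re}(\overline{\D_+f}\,g)$. We multiply \eqref{eq:u2} by $\bar u$, and then by $2\overline{\D_3u}$, and take real parts. This gives
\begin{align}
\Div\Big(\bar uv\,,\ \tfrac12\partial_3\rho\Big)&=|v|^2+|\D_3u|^2+\mu\rho^2-(\mu\ep-b_3)\rho\,,\label{eq:I1}\\
\Div\Big(2\overline{\D_3u}\,v\,,\ |\D_3u|^2-|v|^2-\tfrac\mu2\rho^2\Big)&=2{\rm Re}\big(\overline{(b_1+ib_2)u}\,v\big)-(\mu\ep-b_3)\partial_3\rho\,.\label{eq:I2}
\end{align}
In both identities the horizontal flux contains the factor $v$. The next lemma shows that $v$ is much smaller than $\D u$ where $u$ is small.

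\begin{lem}\label{lem:v}
Let $G(y)=e^{-|y|/\sqrt2}/(4\pi|y|)$. In $U$ we have
\begin{equation}\label{eq:v-eq}
-\D^2v+(2+2b_3-\mu)v=g\,,\qquad\text{with}\quad|g|\le C(\rho+|\bb|)|\D u|\,,
\end{equation}
and
\begin{equation}\label{eq:v}
|v|\le G*(\one_U|g|)+Ce^{-d/2}\,.
\end{equation}
\end{lem}
\begin{proof}
The commutation relations give
\[
\D^2\D_lu=\D_l\D^2u-2i\sum_kf_{kl}\D_ku+i(\curl\bb)_l\,u\,.
\]
Add this identity for $l=1$ to $i$ times the identity for $l=2$, and use \eqref{eq:u}. We get \eqref{eq:v-eq} with
\[
g=-\mu\rho v-\mu u(\partial_1+i\partial_2)\rho+2(b_1+ib_2)\D_3u-i\lambda^{-2}(j_1+ij_2)u\,.
\]
For $\kappa$ large, $2+2b_3-\mu\ge\frac12$. Kato's inequality then gives $(-\Delta+\frac12)|v|\le|g|$ in $U$. So $|v|-G*(\one_U|g|)$ is a subsolution of $-\Delta+\frac12$ in $U$, and it is bounded above by $C$. We compare it in $B(y,d(y))$ with a multiple of the radial solution $r^{-1}\sinh(r/\sqrt2)$ and obtain \eqref{eq:v}.
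\end{proof}

\subsection{The local estimate}

\begin{proposition}\label{prop:local}
Let $y_0\in U$, $d_0=d(y_0)$ and $\eta=\sup_{B(y_0,d_0/2)}|\bb|$. Then
\[
|u(y_0)|^2+|\D u(y_0)|^2\le C(\ep_++\eta+d_0^{-2})\,.
\]
\end{proposition}
\begin{proof}
Take $y_0=0$ and $L=\frac1{10}(\ep_++\eta+d_0^{-2})^{-1/2}$. By Lemma~\ref{lem:ell} we may assume that $L\ge4$. Write $B_r=B(0,r)$. We have $B_{10L}\subset U$, and $\ep_++|\bb|\le L^{-2}$ in $B_{5L}$.

Fix an even function $\chi\in C_c^\infty((-1,1);[0,1])$ equal to $1$ on $[-\frac12,\frac12]$. For $0<\delta\le\frac1{20}$, set
\[
\vartheta=e^{-\delta|y_\perp|}\,,\qquad\omega=\vartheta\,\chi\Big(\frac{|y_\perp|}L\Big)\chi\Big(\frac{y_3}L\Big)\,,\qquad I=\int\omega^4\rho^2\,,\qquad J=\int\omega^4|\D_3u|^2\,.
\]
The weight $\omega$ is supported in $B_{2L}$, and $\int_{B_{5L}}\vartheta^4\le C_\delta L$. Until $\delta$ is chosen, the constants $C$ do not depend on it.

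{\bf Step~1. A weighted inequality.} We have
\[
|\partial_3^2\omega^4|\le CL^{-2}\vartheta^2\omega^2\,,\qquad|\nabla_\perp\omega^4|\le4\delta\omega^4+Ce^{-2\delta L}\one_{B_{2L}}\,.
\]
Integrating \eqref{eq:I1} against $\omega^4$, we get
\begin{equation}\label{eq:step1}
\begin{aligned}
J+\tfrac45I&\le CL^{-2}\int\vartheta^2\omega^2\rho+4\delta\int\omega^4|u||v|+C_\delta L^{-3}\\
&\le\tfrac14I+4\delta\,I^{1/4}\|\omega^3v\|_{4/3}+C_\delta L^{-3}\,.
\end{aligned}
\end{equation}

{\bf Step~2. The horizontal flux.} Let $N(z)=\|u\|_{L^4(B(z,1))}$. By \eqref{eq:ell} and \eqref{eq:v-eq},
\[
|g|\le C(N^3+L^{-2}N)\le C(N^3+L^{-3})\quad\text{in }B_{3L}\,,
\]
and $|g|\le C$ elsewhere. Hence \eqref{eq:v} gives
\[
|v|\le C\,G*(\one_{B_{3L}}N^3)+CL^{-3}\quad\text{in }B_{2L}\,.
\]
The function $\tilde\omega=\omega+\vartheta/L$ satisfies $\tilde\omega(y)\le Ce^{|y-z|/10}\tilde\omega(z)$ for all $y,z$, because the cut-off factor in $\omega$ has Lipschitz constant $C/L$. Since $Ge^{3|\cdot|/10}$ is integrable, Young's inequality yields
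\[
\|\omega^3v\|_{4/3}\le C\Big(\int_{B_{3L}}\tilde\omega^4N^4\Big)^{3/4}+C_\delta L^{-9/4}\,.
\]
By Fubini's theorem, $\int_{B_{3L}}\tilde\omega^4N^4\le C\int_{B_{4L}}\tilde\omega^4\rho^2\le CI+C_\delta L^{-3}$. Therefore
\[
I^{1/4}\|\omega^3v\|_{4/3}\le CI+C_\delta L^{-3}\,.
\]
We insert this in \eqref{eq:step1} and fix $\delta$ small. The result is $I+J\le CL^{-3}$.

{\bf Step~3. From a tube to a point.} We have $\omega\ge c$ on the tube $\Sigma=\{|y_\perp|<1,\ |y_3|<L/2\}$, and $\big|\partial_3|u|\big|\le|\D_3u|$. The one dimensional Sobolev inequality on each vertical segment of $\Sigma$ gives
\[
\int_{B_1}\rho\le\frac CL\int_\Sigma\rho+CL\int_\Sigma|\D_3u|^2\le\frac CL(LI)^{1/2}+CLJ\le CL^{-2}\,.
\]
We conclude by \eqref{eq:ell}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:point}]
Proposition~\ref{prop:local} and the bound $|\bb|\le C/\lambda$ give
\[
|\jb|\le C\big(\ep_++\lambda^{-1}+(1+d)^{-2}\big)\,.
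\]
We use this to improve the bound on $\bb$. Since $\partial\Omega$ is smooth, $|\{z\in U\cap B(y,r):d(z)<s\}|\le Cr^2s$ for all $r,s>0$. Hence $\int_{U\cap B(y,r)}(1+d)^{-2}\le Cr^2$.

Consider $\int_U(1+d(z))^{-2}|y-z|^{-2}dz$ for $y\in U$. By the last inequality, each dyadic shell around $y$ contributes at most $C$. The ball $B(y,d(y)/2)$ also contributes at most $C$. So the integral is at most $C\log(2+\lambda/d(y))\le C\lambda/d(y)$; here we used $d\le C\lambda$. Now \eqref{eq:BS} gives
\begin{equation}\label{eq:b}
|\bb|\le\frac C\lambda\Big(\ep_++\frac1d\Big)\le C(\ep_++d^{-2})\qquad\text{in }U\,.
\end{equation}
A second application of Proposition~\ref{prop:local}, together with \eqref{eq:ell} where $d\le1$, yields $\rho+|\D u|^2\le C(\ep_++(1+d)^{-2})$. This is the theorem in the rescaled variables.
\end{proof}

\begin{corollary}\label{cor:der}
Let $\Theta=|\ep|+(1+d)^{-2}$. In $U$ we have
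\[
|u|+|\D u|\le C\Theta^{1/2}\,,\qquad|\D_3u|\le C\Theta\,,\qquad|v|\le C\Theta^{3/2}\,.
\]
Moreover $|\D v|\le C\Theta^{3/2}$ where $d\ge1$.
\end{corollary}
\begin{proof}
We already know the first bound, and that $|\bb|\le C\Theta$. So $|g|\le C\Theta^{3/2}$. Since $\Theta(z)\le(1+|y-z|)^2\Theta(y)$, \eqref{eq:v} gives the bound on $v$. Lemma~\ref{lem:ell} and \eqref{eq:v-eq} give the bound on $\D v$. By \eqref{eq:u2}, $|\D_3^2u|\le C\Theta^{3/2}$ where $d\ge1$.

The bound on $\D_3u$ is clear where $d\le3$. If $d(y)>3$, consider a vertical segment of length $r=\frac13\Theta(y)^{-1/2}\le d(y)/2$ starting at $y$. On it $\Theta\le4\Theta(y)$. In a gauge where $a_3$ vanishes on the segment, Taylor's formula gives
\[
|\D_3u(y)|\le\frac2r\sup|u|+\frac r2\sup|\D_3^2u|\le C\Theta(y)\,.\qedhere
\]
\end{proof}

\section{Energy asymptotics}\label{sec:en}

In this section we prove Theorem~\ref{thm:box}. Let $\xi=\ep^{-1/2}$ and $f=\xi u$. After rescaling and translating, the box is $Q=K_R\times(-R_3/2,R_3/2)$, with $R=\lambda\ell$ and $R_3=\lambda L$. Its distance to $\partial U$ is at least $d_0=\lambda r\ge c\xi$, and
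\[
\er\approx\ep+\frac1R+\frac\xi{R_3}+\frac\xi{d_0}\,.
\]
We have to estimate
\[
m=\frac1{|Q|}\int_Q|f|^2\,,\qquad\mathcal P=\frac1{|Q|}\int_Q|f|^4\,,\qquad\mathcal K=\frac1{\ep|Q|}\int_Q|\D_3f|^2\,.
\]

\subsection{Reductions}
By Corollary~\ref{cor:der} these three numbers are bounded. So we may assume that $\er$ is small, and in particular that $R,\xi\ge10$ and $R_3,d_0\ge10\xi$.

We may also assume that $R\le\bar R:=\min(\ep^{-1},d_0)$. Otherwise we cut $Q$ into congruent boxes of the same height, whose bases have side length in $[\bar R/2,\bar R]$. This changes $\er$ at most by a constant factor.

Let $Q^+=K_{R+2\xi}\times(-R_3/2,R_3/2)$. On $Q^+$ we have $d\ge d_0/2$, hence $\Theta\le C\ep$. Since $\lambda\ge cd_0$ and $\bar R\ge\xi$, \eqref{eq:b} gives
\begin{equation}\label{eq:bQ}
|\bb|\le\frac C{d_0\bar R}\le C\ep\er\qquad\text{in }Q^+.
\end{equation}
The vector field
\[
\Big(0\,,\ \int_0^{y_1}b_3(s,y_2,y_3)\,ds\,,\ \int_0^{y_2}b_1(0,s,y_3)\,ds-\int_0^{y_1}b_2(s,y_2,y_3)\,ds\Big)
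\]
has curl equal to $\bb$, because $\Div\bb=0$. After a gauge transformation in $Q^+$, we may assume that it equals $\ab-\Fb$. The side length of the base of $Q^+$ is at most $3\bar R$, so $|\ab-\Fb|\le C/d_0\le C\sqrt\ep\,\er$.

Put $\gamma=\ep+\sqrt\ep\,\er$. Then
\begin{equation}\label{eq:gamma}
\gamma\le C\sqrt\ep\,,\qquad\gamma+\gamma^2/\ep\le C\er\,.
\end{equation}
By Corollary~\ref{cor:der} and \eqref{eq:comm}, the following bounds hold in $Q^+$:
\begin{equation}\label{eq:fQ}
|f|\le C\,,\qquad|\D_3f|\le C\sqrt\ep\,,\qquad|\ab-\Fb|+|\D_+f|+|\D_+^0f|+|\D_+^0\D_3f|\le C\gamma\,.
\end{equation}

\subsection{Estimates valid for all solutions}

\begin{lem}\label{lem:sol}
We have $|\mathcal K+\mathcal P-m|\le C\er$ and $\frac12\mathcal P-m\ge\EA-C\er$.
\end{lem}
\begin{proof}
Integrate \eqref{eq:I1} over $Q$ and divide by $\ep^2|Q|$. By Corollary~\ref{cor:der}, the flux density is $O(\ep^2)$ on the vertical faces and $O(\ep^{3/2})$ on the horizontal faces. So the left side gives $O(1/R+\xi/R_3)$. The right side gives $\mathcal K+\mathcal P-m+O(\er)$, since $|v|^2\le C\ep^3$, $\mu=1+O(\ep)$ and $|\bb|\le C\ep\er$.

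For the second estimate, apply Proposition~\ref{prop:Ab}(1) to $f(\cdot,y_3)$ for each $y_3$, using \eqref{eq:fQ} and \eqref{eq:gamma}.
\end{proof}

\subsection{The upper bound for minimizers}
As in \cite{SS,KN}, we replace the minimizer in $Q$ by a model configuration. The new point is that the horizontal cut-off is made inside the lowest Landau level.

\begin{proposition}\label{prop:up}
If $(\psi,\Ab)$ is a minimizer, then $\mathcal K+\frac12\mathcal P-m\le\EA+C\er$.
\end{proposition}
\begin{proof}
Let
\[
e(g)=\ep^{-1}\big(|\D_+g|^2+|\D_3g|^2+b_3|g|^2\big)+\mu W(g)\,.
\]
Suppose that $\varphi$ is Lipschitz and vanishes on $\partial Q^+$. By \eqref{eq:comm} and an integration by parts, replacing $u$ by $u+\sqrt\ep\,\varphi$ changes the energy by $\lambda^{-1}\ep^2\int_{Q^+}\big(e(f+\varphi)-e(f)\big)$. Hence
\begin{equation}\label{eq:min}
\int_{Q^+}\big(e(f+\varphi)-e(f)\big)\ge0\,.
\end{equation}

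{\bf Step~1. The test function.} Let $f_0(\cdot,y_3)=\Pi\big(\one_{K_R}f(\cdot,y_3)\big)$ and $\sigma=\dist(y_\perp,\partial K_R)$. We apply Lemma~\ref{lem:cut} to $f$ and to $\D_3f$. Since $\partial_3f=\D_3f+O(\gamma)$, we get
\begin{equation}\label{eq:f-f0}
|f-f_0|\le C(e^{-\sigma}+\gamma)\,,\qquad|\partial_3(f-f_0)|\le C(\sqrt\ep\,e^{-\sigma}+\gamma)\qquad\text{in }Q\,.
\end{equation}
Choose cut-off functions $\theta(y_\perp)$ and $\zeta(y_3)$, with gradients bounded by $C/\xi$, such that:
\begin{itemize}
\item $\theta=1$ on $K_{R+\xi}$ and $\supp\theta\subset K_{R+2\xi}$\,;
\item $\zeta=1$ for $|y_3|\le R_3/2-\xi$ and $\zeta=0$ for $|y_3|\ge R_3/2$.
\end{itemize}
With $f_R$ from Proposition~\ref{prop:Ab}(2), set $\varphi=\zeta\theta\,(f_R-f_0)$ and $q=e^{-\dist(y_\perp,K_R)/2}$.

We have $\D_+^0(f_R-f_0)=0$, $|f_R|+|f_0|\le Cq^2$ and $|\partial_3f_0|\le C\sqrt\ep\,q^2$. Also $q\le e^{-\xi/4}\le C\ep$ on the support of $\nabla\theta$. It follows that
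\begin{equation}\label{eq:phi}
|\varphi|\le Cq\,,\qquad|\D_3\varphi|\le C\sqrt\ep\,q\,,\qquad|\D_+\varphi|\le C\gamma q\,.
\end{equation}

{\bf Step~2. The energy.} Let $Q'=K_R\times\{|y_3|<R_3/2-\xi\}$. By \eqref{eq:bQ}--\eqref{eq:fQ} and \eqref{eq:phi}, we have $|e(f)|\le C$ and $|e(f+\varphi)-e(f)|\le Cq$ in $Q^+$. So the contribution of $Q^+\setminus Q'$ to \eqref{eq:min} is at most $C(RR_3+R^2\xi)\le C\er|Q|$.

In $Q'$ we have $f+\varphi=f_R+(f-f_0)$, and $f_R$ does not depend on $y_3$. Thus $|\D_+(f+\varphi)|\le C\gamma$ and, by \eqref{eq:f-f0}, $|\D_3(f+\varphi)|\le C(\sqrt\ep\,e^{-\sigma}+\gamma)$. With \eqref{eq:bQ} and \eqref{eq:gamma}, this gives
\[
e(f+\varphi)\le W(f_R)+C(e^{-\sigma}+\er)\qquad\text{in }Q'.
\]
Now \eqref{eq:min} and Proposition~\ref{prop:Ab}(2) yield $\int_Qe(f)\le(\EA+C\er)|Q|$. Finally, the mean value of $e(f)$ on $Q$ is $\mathcal K+\frac12\mathcal P-m+O(\er)$.
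\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:box}]
By Lemma~\ref{lem:sol}, $\mathcal P\le m+C\er$ and $m\le\frac12\mathcal P-\EA+C\er$. Hence both $\mathcal P$ and $m$ are at most $-2\EA+C\er$, which is \eqref{eq:box-up}.

For a minimizer, Proposition~\ref{prop:up} and the second estimate of Lemma~\ref{lem:sol} give $\mathcal K\le C\er$ and $\frac12\mathcal P-m=\EA+O(\er)$. The first estimate of Lemma~\ref{lem:sol} then gives $\mathcal P=m+O(\er)$. So $m$ and $\mathcal P$ are both equal to $-2\EA+O(\er)$. This proves \eqref{eq:box}.
\end{proof}

\section{Lower bound near the boundary}\label{sec:tail}

In this section $(\psi,\Ab)$ is a minimizer and we prove Theorem~\ref{thm:tail}. We work near a boundary point where the tangent plane has a small slope $\tau>0$, to be fixed at the end. The constants $c,C$ are independent of $\tau$. The symbol $o(1)$ denotes a quantity that tends to $0$ as $\kappa\to\infty$ and $\ep\to0$, for fixed $\tau$.

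The proof has three parts. Minimality forces some mass to lie under the boundary. This mass cannot be concentrated in a thin layer. A convexity inequality then propagates it to large depths.

\subsection{A trial state in a half-space}
The magnetic Neumann Laplacian of a half-space has spectrum below the first Landau level unless the field is normal to the boundary (Lu and Pan \cite{LP}; see also \cite{FH-b}). We need a quantitative form of this fact.

\begin{lem}\label{lem:trial}
For $0<\tau\le1$ there is $\phi\in C_c^\infty(\R^3)$ such that $|\phi|^2\le Ce^{-|y_\perp|^2/4}$ and
\[
\mathfrak q(\phi):=\int_{\{y_3<\tau y_1\}}\big(|(\nabla-i\Fb)\phi|^2-|\phi|^2\big)dy\le-c\tau^2\,.
\]
\end{lem}
\begin{proof}
Let $f=e^{-|y_\perp|^2/4}$ and $f_1=(\partial_1+\frac i2y_2)f$. With $\chi$ as in Proposition~\ref{prop:local} and $S\ge2$, put $\phi_0=\chi(y_3/S)f$ and $\phi_1=\chi(y_3)f_1$. Clearly $\mathfrak q(\phi_1)\le C$.

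The integrand of $\mathfrak q(\phi_0)$ is $\big(S^{-2}\chi'(y_3/S)^2+\chi(y_3/S)^2(\frac12|y_\perp|^2-1)\big)f^2$. It is even in $y$, so $\mathfrak q(\phi_0)$ is half of its integral over $\R^3$. Since $\int_{\R^2}(\frac12|y_\perp|^2-1)f^2=0$, we get $\mathfrak q(\phi_0)\le C/S$.

On the support of $\phi_1$ we have $\phi_0=f$, and $-(\nabla-i\Fb)^2f=f$. By Green's formula, the associated sesquilinear form satisfies
\[
\mathfrak q(\phi_0,\phi_1)=-\tau\int_{\R^2}\chi(\tau y_1)|f_1|^2dy_\perp\le-c\tau\,.
\]
Thus $\mathfrak q(\phi_0+s\phi_1)\le C/S-2cs\tau+Cs^2$ for $s>0$. Take for $s$ a small multiple of $\tau$, then take $S$ large. Finally, cut off in $y_\perp$ at a large radius.
\end{proof}

\subsection{Averages parallel to the boundary}
The outer normal equals $\beta$ at a highest point of $\overline\Omega$, and it is horizontal at some point of the same component of $\partial\Omega$. By connectedness, and after a rotation around the $x_3$-axis, it is a positive multiple of $(-\tau,0,1)$ at some point $x^*$. Near $x^*$, $\Omega$ is given by $x_3<h(x_\perp)$.

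Let $p=\nabla h$, and let $\mathcal O$ be a small disc centered at $x^*_\perp$ on which $|p|\le2\tau$. For small $\tau$ there is $s_0\in(0,1]$, depending on $\tau$, such that the first statement of Theorem~\ref{thm:tail} holds for $s\le s_0$. Fix $w\in C_c^\infty(\mathcal O)$ with $w\ge0$ and $\int w=1$. For $0\le t\le s_0\lambda$, define
\[
y(x_\perp,t)=(\lambda x_\perp,\lambda h(x_\perp)-t)\,,\qquad\langle g\rangle(t)=\int_{\mathcal O}w(x_\perp)\,g(y(x_\perp,t))\,dx_\perp\,.
\]
We regard $p$ as a function of $x_\perp$ inside these averages. For a vector field $Z=(Z_\perp,Z_3)$, the chain rule and an integration by parts in $x_\perp$ give
\begin{equation}\label{eq:flux}
-\frac d{dt}\langle Z_3-p\cdot Z_\perp\rangle=\langle\Div Z\rangle+\frac1\lambda\int_{\mathcal O}\nabla w\cdot Z_\perp(y(x_\perp,t))\,dx_\perp\,.
\end{equation}
We set
\[
T=\min(s_0\lambda,|\ep|^{-1/2})\,,\qquad m=\langle\rho\rangle\,,\qquad\Phi=\big\langle\tfrac12\partial_3\rho-p\cdot(\bar uv)\big\rangle=-\tfrac12m'-\langle p\cdot(\bar uv)\rangle\,.
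\]
Note that $T\to\infty$ as $\kappa\to\infty$ and $\ep\to0$. For $1\le t\le T$, Corollary~\ref{cor:der} and \eqref{eq:b} give, at the points $y(x_\perp,t)$,
\begin{equation}\label{eq:decay}
|u|\le\frac Ct\,,\qquad|\D_3u|\le\frac C{t^2}\,,\qquad|v|\le\frac C{t^3}\,,\qquad|\ep|+|\bb|\le\frac C{Tt}\,.
\end{equation}

We will write the points near $y(x_\perp,t)$ as $y(x_\perp+z/\lambda,t')$. The change of variables to $(z,t')$ has Jacobian $1$. Since $\rho\le1$ and $w$ is Lipschitz,
\begin{equation}\label{eq:shift}
\int_{\mathcal O}w(x_\perp)\,\rho\big(y(x_\perp+z/\lambda,t')\big)\,dx_\perp=m(t')+o(1)\qquad\text{for }|z|\le C_\tau\,.
\end{equation}

In the rest of this section, $\kappa$ is large and $|\ep|$ is small, depending on $\tau$.

\begin{lem}\label{lem:mass}
If $\mathcal O$ is small enough, there is $T_\tau>0$ such that $\int_0^{T_\tau}m\,dt\ge c\tau^2$.
\end{lem}
\begin{proof}
The second variation of the energy with respect to $u$ is non-negative. Therefore
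\begin{equation}\label{eq:stab}
\int_U\big(|\D\phi|^2-\mu|\phi|^2+3\mu\rho|\phi|^2\big)\ge0\qquad\text{for all }\phi\in H^1(U)\,.
\end{equation}
Fix $x_\perp\in\supp w$ and move the origin to $y(x_\perp,0)$. Let $\phi$ be given by Lemma~\ref{lem:trial}. Since $|\bb|\le C/\lambda$, there is a gauge in which $|\ab-\Fb|\le C_\tau/\lambda$ on a ball containing $\supp\phi$. In this ball, the boundary of $U$ is a graph that differs from $y_3=\tau y_1$ by at most $C_\tau\sup_{\mathcal O}|p-(\tau,0)|$. If $\mathcal O$ is small, it follows that $\int_U(|\D\phi|^2-\mu|\phi|^2)\le-c\tau^2$.

By \eqref{eq:stab}, $\int_U\rho|\phi|^2\ge c\tau^2$. So for a suitable $T_\tau$,
\[
\int_0^{T_\tau}\int_{|z|\le T_\tau}e^{-|z|^2/4}\rho\big(y(x_\perp+z/\lambda,t)\big)\,dz\,dt\ge c\tau^2\,.
\]
Multiply by $w(x_\perp)$, integrate, and use \eqref{eq:shift}.
\end{proof}

\begin{lem}\label{lem:slow}
Let $M=\max_{[0,T]}m$. There is a constant $C_1\ge1$, independent of $\tau$, with the following property. If $t_a=(4C_1\tau)^{-1}$, then $m(t_b)\ge M/2$ for some $t_b\in[2t_a,C_\tau]$.
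\end{lem}
\begin{proof}
Lemma~\ref{lem:mass} gives $M\ge c\tau^2/T_\tau$. By \eqref{eq:decay}, the maximum is attained at some $t_*\le C_\tau$. Consider $0\le t\le t_*+1/\tau$. By \eqref{eq:ell} and \eqref{eq:shift},
\[
\langle|u||\D u|\rangle(t)\le CM+o(1)\,.
\]
The boundary condition reads $\D_3u=p_1\D_1u+p_2\D_2u$ at $t=0$. Hence $|\Phi(0)|\le C\tau M+o(1)$. By \eqref{eq:I1} and \eqref{eq:flux} we have $\Phi'\le o(1)$, so $\Phi(t)\le C\tau M+o(1)$. Consequently
\[
m'(t)=-2\Phi(t)-2\langle p\cdot(\bar uv)\rangle(t)\ge-C\tau M-o(1)\ge-C_1\tau M\,.
\]
Take $t_b=t_*+2t_a$.
\end{proof}

\subsection{A convexity inequality}
The next lemma says that $t^3m(t)$ is almost convex. It is in the spirit of the Pohozaev type monotonicity formulas for scale invariant semilinear equations.

\begin{lem}\label{lem:conv}
Let $\mathcal N(t)=t^3m(t)$. For $1\le t\le t'\le T$,
\[
\mathcal N'(t)\le\mathcal N'(t')+C\Big(\frac1{t^2}+\frac\tau t\Big)+C_\tau\frac{t'}T\,.
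\]
\end{lem}
\begin{proof}
Let $\mathcal K=\langle|\D_3u|^2\rangle$ and $\mathcal P=\mu\langle\rho^2\rangle$. We use \eqref{eq:decay} and $T\le\lambda$ throughout. From \eqref{eq:I1} and \eqref{eq:flux} we obtain
\begin{equation}\label{eq:Phi}
-\Phi'=\mathcal K+\mathcal P+O(t^{-6})+O_\tau(T^{-1}t^{-3})\,,\qquad\Phi=-\tfrac12m'+O(\tau t^{-4})\,.
\end{equation}
Next, let $Z$ be the vector field on the left side of \eqref{eq:I2}, and let $\Psi=\langle Z_3-p\cdot Z_\perp\rangle$. Then
\[
\Psi=\mathcal K-\tfrac12\mathcal P+O(t^{-6}+\tau t^{-5})\,,\qquad|\Psi(T)|\le CT^{-4}\,.
\]
By \eqref{eq:I2} and \eqref{eq:flux}, $|\Psi'|\le C_\tau T^{-1}t^{-4}$. Integrating from $t$ to $T$ gives $|\Psi(t)|\le C_\tau T^{-1}t^{-3}$. This allows us to eliminate $\mathcal P$ from \eqref{eq:Phi}:
\[
-\Phi'=3\mathcal K+O(t^{-6}+\tau t^{-5})+O_\tau(T^{-1}t^{-3})\,.
\]
The function $\mathcal M=3t^2m-2t^3\Phi$ therefore satisfies $\mathcal M=\mathcal N'+O(\tau/t)$ and
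\[
\mathcal M'=6t\,\big(m+tm'+t^2\mathcal K\big)+O(t^{-3}+\tau t^{-2})+O_\tau(T^{-1})\,.
\]
The expression in parentheses is non-negative, because $|m'|\le2\sqrt{m\mathcal K}$. It remains to integrate from $t$ to $t'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tail}]
Assume that $\tau$ is so small that $t_a\ge1$. Let $t_1=\max(T_\tau,t_b)\le C_\tau$ and $t'\in[t_1,T]$. By Lemma~\ref{lem:conv}, on $[t_a,t']$ we have
\[
\mathcal N'\le\delta:=\max(\mathcal N'(t'),0)+C\tau^2+C_\tau t'/T\,.
\]
Integrating from $t_a$, we get
\[
m(t)\le M\,(t_a/t)^3+\delta t^{-2}\qquad(t_a\le t\le t')\,.
\]
At $t=t_b$, Lemma~\ref{lem:slow} gives $M/2\le M/8+\delta/(4t_a^2)$. So $M\le\delta/t_a^2$. By Lemma~\ref{lem:mass},
\[
c\tau^2\le\int_0^{t'}m\,dt\le\frac32Mt_a+\frac\delta{t_a}\le\frac{3\delta}{t_a}=12C_1\tau\delta\,.
\]
Thus $\delta\ge c_2\tau$, with $c_2>0$ independent of $\tau$.

We now fix $\tau$ so small that the term $C\tau^2$ in $\delta$ is at most $c_2\tau/4$. The term $C_\tau t'/T$ is also at most $c_2\tau/4$ when $t'\le c_\tau T$. Hence $\mathcal N'\ge c_2\tau/2$ on $[t_1,c_\tau T]$. Since $\mathcal N(t_1)\ge0$, we conclude that
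\[
m(t)\ge\frac{c_2\tau}{4t^2}\qquad(2t_1\le t\le c_\tau T)\,.
\]
The weight $w$ is bounded, so \eqref{eq:tail} follows on setting $t=\lambda s$.
\end{proof}

\section{Sharp estimate of the $L^2$-norm}\label{sec:l2}

We return to the original variables. Theorem~\ref{thm:point} implies that
\begin{equation}\label{eq:layer}
\int_{\{d_\Omega<s\}}|\psi|^2dx\le C\big(\ep_+s+\kappa^{-1}\big)\qquad(s>0)\,.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]~

{\bf Step~1. The conditions are sufficient.} Suppose that $\kappa^2\ep\to\infty$. By Theorem~\ref{thm:box}, \eqref{eq:formula} holds for every fixed cube with sides parallel to the axes and closure in $\Omega$. By Theorem~\ref{thm:point}, $\ep^{-1}|\psi|^2$ is uniformly bounded on each compact subset of $\Omega$. A measurable set $D$ with $\overline D\subset\Omega$ can be approximated in measure by finite unions of disjoint cubes lying in a fixed compact subset of $\Omega$. So \eqref{eq:formula} holds for $D$.

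If $\kappa\ep\to\infty$ and $D\subset\Omega$ is any measurable set, we apply this to $D\cap\{d_\Omega\ge s\}$. We bound the rest by \eqref{eq:layer}, and let first $\kappa\to\infty$, then $s\to0$.

{\bf Step~2. The condition in (2) is necessary.} Suppose that $\kappa^2\ep\le\Lambda$ along a sequence $\kappa\to\infty$. Choose $s_1>0$ such that $2s_1\le c_0/(1+\sqrt\Lambda)$ and $c_0/(2s_1)^2\ge2\Lambda$. Let
\[
D(s_1)=\{(x_\perp,h(x_\perp)-s)~:~x_\perp\in\mathcal O\,,\ s_1<s<2s_1\}\,.
\]
This open set has its closure in $\Omega$. By Theorem~\ref{thm:tail}, for large $\kappa$ in the sequence, the mean value of $|\psi|^2$ on it is at least $2\Lambda\kappa^{-2}\ge2\ep$. Since $-2\EA\le1$, \eqref{eq:formula} fails for $D(s_1)$.

{\bf Step~3. The condition in (1) is necessary.} For $\kappa$ large and $\ep$ small, Theorem~\ref{thm:tail} applies on $D(C_0/\kappa)$ and gives
\begin{equation}\label{eq:surf}
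\int_{\{d_\Omega<2C_0/\kappa\}}|\psi|^2dx\ge\frac c\kappa\,.
\end{equation}
Suppose that \eqref{eq:formula} holds for $D=\Omega$. Then \eqref{eq:surf} forces $\ep\ge c/\kappa$. By Step~1, \eqref{eq:formula} also holds for $\{d_\Omega\ge s\}$, for every small $s>0$. Subtracting, and using \eqref{eq:surf} again, we find
\[
\limsup_{\kappa\to\infty}\frac c{\kappa\ep}\le\lim_{\kappa\to\infty}\frac1\ep\int_{\{d_\Omega<s\}}|\psi|^2dx=-2\EA\,|\{x\in\Omega:d_\Omega(x)<s\}|\,.
\]
Letting $s\to0$ shows that $\kappa\ep\to\infty$.

{\bf Step~4. Proof of \eqref{eq:total}.} For $\ep\le0$ this follows from \eqref{eq:layer}. For $\ep>0$, take a Whitney decomposition of $\Omega$ into dyadic cubes. A cube of side length $s$ is at a distance from $\partial\Omega$ between $s$ and $Cs$, and the cubes of side length $s$ have total volume $O(s)$.

If $s\ge(\kappa\sqrt\ep)^{-1}$, Theorem~\ref{thm:box} shows that the mean value of $|\psi|^2$ on such a cube is
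\[
-2\EA\ep+O\Big(\ep^2+\frac{\sqrt\ep}{\kappa s}\Big)\,.
\]
There are $O(\log\kappa)$ such values of $s$. The other cubes lie in $\{d_\Omega<C(\kappa\sqrt\ep)^{-1}\}$. By \eqref{eq:layer}, the integrals of $|\psi|^2$ and of $\ep$ over this set are $O(\kappa^{-1})$. Thus the left side of \eqref{eq:total} is at most
\[
C\big(\ep^2+\kappa^{-1}+\sqrt\ep\,\kappa^{-1}\log\kappa\big)\,.
\]
By Young's inequality, $\sqrt\ep\,\kappa^{-1}\log\kappa\le\ep^2+(\kappa^{-1}\log\kappa)^{4/3}\le\ep^2+C\kappa^{-1}$. This completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AS} A. Aftalion, S. Serfaty. Lowest Landau level approach in superconductivity for the Abrikosov lattice close to $H_{c_2}$. {\it Selecta Math. (N.S.)} {\bf 13} (2007), 183--202.

\bibitem{Alm} Y. Almog. Non-linear surface superconductivity in three dimensions in the large $\kappa$ limit. {\it Commun. Contemp. Math.} {\bf 6} (2004), 637--652.

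\bibitem{Ch} Q. Cheng. The Abrikosov ratio in the lowest Landau level: sharp values, rigidity, and stability. arXiv:2612.12459.

\bibitem{DS} G. Di Fratta, V. V. Slastikov. The triangular Abrikosov constant and the Thomas--Fermi $\Gamma$-limit of rotating Bose--Einstein condensates. arXiv:2611.17543.

\bibitem{FH} S. Fournais, B. Helffer. Bulk superconductivity in Type II superconductors near the second critical field. {\it J. Eur. Math. Soc.} {\bf 12} (2010), 461--470.

\bibitem{FH-b} S. Fournais, B. Helffer. {\it Spectral Methods in Surface Superconductivity.} Birkh\"auser, 2010.

\bibitem{FK-am} S. Fournais, A. Kachmar. Nucleation of bulk superconductivity close to critical magnetic field. {\it Adv. Math.} {\bf 226} (2011), 1213--1258.

\bibitem{FK-cpde} S. Fournais, A. Kachmar. The ground state energy of the three dimensional Ginzburg-Landau functional. Part~I: Bulk regime. {\it Comm. Partial Differential Equations} {\bf 38} (2013), 339--383.

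\bibitem{FKP} S. Fournais, A. Kachmar, M. Persson. The ground state energy of the three dimensional Ginzburg-Landau functional. Part~II: Surface regime. {\it J. Math. Pures Appl.} {\bf 99} (2013), 343--374.

\bibitem{HK} B. Helffer, A. Kachmar. The density of superconductivity in the bulk regime. {\it Indiana Univ. Math. J.} {\bf 67} (2018); arXiv:1609.08877.

\bibitem{Ka} A. Kachmar. The Ginzburg-Landau order parameter near the second critical field. {\it SIAM J. Math. Anal.} {\bf 46} (2014), 572--587.

\bibitem{KN} A. Kachmar, M. Nasrallah. The distribution of 3D superconductivity near the second critical field. {\it Nonlinearity} {\bf 29} (2016); arXiv:1511.08565.

\bibitem{Ke} J. B. Keller. On solutions of $\Delta u=f(u)$. {\it Comm. Pure Appl. Math.} {\bf 10} (1957), 503--510.

\bibitem{LP} K. Lu, X.-B. Pan. Surface nucleation of superconductivity in 3-dimensions. {\it J. Differential Equations} {\bf 168} (2000), 386--452.

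\bibitem{OAI} OpenAI. Universal optimality of the triangular lattice; An atomic certificate for triangular-lattice universal optimality. Preprints (2026), github.com/openai/math.

\bibitem{Os} R. Osserman. On the inequality $\Delta u\ge f(u)$. {\it Pacific J. Math.} {\bf 7} (1957), 1641--1647.

\bibitem{SS} E. Sandier, S. Serfaty. The decrease of bulk-superconductivity close to the second critical field in the Ginzburg-Landau model. {\it SIAM J. Math. Anal.} {\bf 34} (2003), 939--956.

\bibitem{SS-b} E. Sandier, S. Serfaty. {\it Vortices in the Magnetic Ginzburg-Landau Model.} Birkh\"auser, 2007.

\end{thebibliography}

\end{document}
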